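\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\com}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\toba}{\mathfrak B}
\newcommand{\dm}{\mathbb D_m}
\newcommand{\kdm}{\kk^{\dm}}
\newcommand{\yd}{\mathcal{YD}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mU}{\mathcal U}
\newcommand{\II}{\mathcal I}
\newcommand{\Lc}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rank}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
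\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\begin{document}

\title[Copointed Hopf algebras over dihedral groups]
{An elementary classification of copointed\\ Hopf algebras over dihedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Fantino, Garc\'ia and
Mastnak, of the finite-dimensional Hopf algebras with coradical $\kdm$,
$m=4a\geq 12$. The Nichols algebras are found by comparing two quantum
symmetrizers, the liftings by averaging over the group, and the dimensions
of the liftings by an action on Clifford algebras. We use neither
cohomology theory nor any earlier classification of Nichols algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\kk$ of characteristic zero and a finite
group $G$. A Hopf algebra is \emph{copointed} over $G$ when its coradical is
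a Hopf subalgebra isomorphic to the function algebra $\kk^G$.
Finite-dimensional ones have been classified for $\mathbb S_3$ \cite{AV},
for $\mathbb S_4$ \cite{GIV2}, and for braidings coming from certain affine
racks \cite{GIV}. Fantino, Garc\'ia and Mastnak \cite{FGM} settled the case
of the dihedral group $\dm$ of order $2m$, with $m=4a\geq 12$. Our purpose
is to give a simpler proof of their theorem.

These results follow the lifting method of Andruskiewitsch and Schneider
\cite{AS1,AS3}, which divides the problem in three:
\begin{enumerate}
\item[$(a)$] find the Yetter-Drinfeld modules $V$ over $\kk^G$ with
finite-dimensional Nichols algebra $\toba(V)$;
\item[$(b)$] find the \emph{liftings} of $\toba(V)$, that is, the Hopf
algebras $A$ with $\gr A\simeq\toba(V)\#\kk^G$;
\item[$(c)$] show that there are no other finite-dimensional copointed Hopf
algebras over $G$.
\end{enumerate}
In \cite{FGM}, steps $(a)$ and $(c)$ are taken from \cite{FG}. There, step
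$(a)$ depends on Heckenberger's classification of Nichols algebras of
diagonal type \cite{H} and on the type D criterion \cite{AFGV}, both of
which rest on the theory of Weyl groupoids. For step $(b)$, \cite{FGM}
passes to formal deformations, proves a surjectivity theorem in bialgebra
cohomology, and exponentiates Hochschild cocycles to multiplicative ones.

We prove all three steps directly, from the general facts recalled in
Section \ref{sec:prelim}. The main tool is the \emph{twist} $\vartheta$,
which lets each homogeneous vector be acted on by its own degree. Over a
dihedral group, $\dim\toba(V)<\infty$ forces $\vartheta=-1$ on $V$. Given
two summands $U,W$ of $V$, we apply this fact again to
$(\id-c^2)(U\ot W)$, where $c$ is the braiding, and obtain $c^4=\id$ on
$U\ot W$. This one identity settles $(a)$ and shows that $c=-\mathrm{flip}$.
Then $\vartheta=1$ on $V\ot V$, and the difference of signs forces the
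anticommutators of a lifting to lie in $\kk^G$, where an average computes
them. This part works for every finite group. The algebras $\mU(V,\beta)$
below are given in Definition \ref{def:U}.

\begin{mainthm}\label{thm:A}
Let $V$ be a finite-dimensional Yetter-Drinfeld module over $\kk^G$ with
braiding $-\mathrm{flip}$. For each balanced form $\beta$ on $V$, the Hopf
algebra $\mU(V,\beta)$ is a lifting of $\toba(V)=\bigwedge V$. Every
finite-dimensional Hopf algebra with coradical $\kk^G$ and infinitesimal
braiding $V$ is isomorphic to some $\mU(V,\beta)$.
\end{mainthm}

Writing $\beta$ in coordinates gives the three families of \cite{FGM}; see
Definition \ref{def:ABC}, and Remark \ref{rmk:sign} for a misprinted sign in
their presentation.

\begin{mainthm}[{\cite[Theorem B]{FGM}}]\label{thm:B}
Let $m=4a\geq 12$. Up to isomorphism, the finite-dimensional Hopf algebras
with coradical $\kdm$ are
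\begin{enumerate}
\item[(i)] $\mA(\zeta_I)$, with $I\in\II$,
\item[(ii)] $\mB(\mu_L,\nu_L,\tau_L)$, with $L\in\Lc$,
\item[(iii)] $\mC(\zeta_I,\mu_L,\nu_L,\tau_L)$, with $(I,L)\in\K$,
\end{enumerate}
for arbitrary lifting data. They are liftings of the finite-dimensional
Nichols algebras $\toba(M_I)$, $\toba(M_L)$ and $\toba(M_{I,L})$,
respectively.
\end{mainthm}

Several ingredients have earlier sources. Lemma \ref{lem:shuffle} is a small
case of the factorization of Gra\~na and Heckenberger
\cite[Theorem 3.19]{GH}; we prove it by a count of shuffles, in the spirit
of \cite{Ro}. Lemma \ref{lem:twist}(i) is \cite[Lemma 2.2]{AZ}. The module
$(\id-c^2)(U\ot W)$ is the first braided adjoint, which is central to
\cite{AHS,HS}, and Lemma \ref{lem:twist}(ii) is a variant of the condition
$(rs)^2=(sr)^2$ proved in \cite{HS} by means of the Weyl groupoid. Lemma
\ref{lem:gen} repeats the argument of \cite[Theorem 3.2]{FG}, and the
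arithmetic in Lemma \ref{lem:arith} is essentially in \cite{FG} too. The
closest model for step $(b)$ is the work of Andruskiewitsch and Vay
\cite{AV}, who map $T(V)\#\kk^G$ onto a lifting and locate the deformed
relations by their degrees. Bounding the dimension of a lifting through a
representation is also a known device, used for instance in \cite{FG}. What
we add is the twist argument for $(a)$ and a uniform treatment of $(b)$. The
cohomological results of \cite{FGM}, and their description of the liftings
as cocycle deformations, are neither used nor reproved.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:twist} contains
the arguments that are not particular to $\dm$, including the proof of
Theorem \ref{thm:A}. In Section \ref{sec:dihedral} we determine the Nichols
algebras over $\dm$ and deduce Theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
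We follow \cite{Mo} for Hopf algebras and \cite{AS3} for Nichols algebras.
The coradical filtration of $A$ is $(A_d)_{d\geq0}$, and $A^+=\ker\eps$. The
unit of $G$ is $e$, and $H=\kk^G$ has the basis $(\delta_t)_{t\in G}$ of
characteristic functions. We put $\{u,v\}=uv+vu$.

\subsection{Yetter-Drinfeld modules and the twist}
Let $\yd(G)$ be the category of finite-dimensional left Yetter-Drinfeld
modules over $H$. For an object $V$, put $V_s=\delta_s\cdot V$ and write the
coaction as $\lambda(v)=\sum_t\delta_t\ot v^t$. The axioms say that
$V=\bigoplus_{s\in G}V_s$, that $v\mapsto v^t$ is a right action of $G$, and
that $(V_s)^t=V_{t^{-1}st}$. The \emph{support} of $V$ is
$\supp V=\{s:V_s\neq0\}$. Averaging a graded projection over $G$ shows that
$\yd(G)$ is semisimple.

On $U\ot W$ the group acts diagonally, $U_r\ot W_s$ has degree $rs$, and the
braiding is
\[
c(u\ot w)=w\ot u^s,\qquad u\in U,\ w\in W_s.
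\]
The \emph{twist} of $V$ is the map $\vartheta(v)=v^s$, $v\in V_s$. It
preserves degrees and commutes with all morphisms. For $u\in U_r$ and
$w\in W_s$ we have $c^2(u\ot w)=u^s\ot w^{s^{-1}rs}$, so
$c^2(u^r\ot w^s)=(u\ot w)^{rs}$. That is,
\begin{equation}\label{eq:ribbon}
\vartheta_{U\ot W}=c^2\circ(\vartheta_U\ot\vartheta_W).
\end{equation}

We call $V$ \emph{odd} if $c=-\mathrm{flip}$ on $V\ot V$; equivalently, each
$s\in\supp V$ acts on all of $V$ as $-1$. In this case $V_e=0$, the elements
of $\supp V$ commute, $\vartheta_V=-\id$ and $\vartheta_{V\ot V}=\id$.

\subsection{Nichols algebras}
Let $c_j$ be the braiding applied to the factors $j,j+1$ of $V^{\ot d}$. If
$\sigma\in\mathbb S_d$ has the reduced expression
$(j_1\ j_1{+}1)\cdots(j_l\ j_l{+}1)$, put $c_\sigma=c_{j_1}\cdots c_{j_l}$.
This does not depend on the reduced expression. By \cite{Sch},
\[
\toba(V)=\bigoplus_{d\geq0}V^{\ot d}/\ker S_d^V,\qquad\text{where }
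S_d^V=\sum_{\sigma\in\mathbb S_d}c_\sigma.
\]
Three consequences are immediate.
\begin{enumerate}
\item[(N1)] If $\Gamma\leq G$ and $U\subseteq V$ is a $\Gamma$-stable graded
subspace supported in $\Gamma$, then $U\in\yd(\Gamma)$ and
$\toba(U)\subseteq\toba(V)$.
\item[(N2)] If $0\neq v\in V_s$ and $v^s=v$, then
$S_d^V(v^{\ot d})=d!\,v^{\ot d}$ for all $d$, so $\dim\toba(V)=\infty$.
\item[(N3)] If $V$ is odd, then $\toba(V)=\bigwedge V$.
\end{enumerate}

\subsection{Bosonization and the diagram}\label{subsec:diagram}
The Hopf algebra $T(V)\#H$ is generated by the Hopf algebra $H$ and the
space $V$, with
\begin{equation}\label{eq:smash}
v\delta_t=\delta_{st}v,\qquad \com(v)=v\ot1+\sum_t\delta_t\ot v^t,
\qquad v\in V_s.
\end{equation}
If $V$ is odd, then $z=\{u,v\}$ is primitive in the braided Hopf algebra
$T(V)$ for all $u,v\in V$. Hence, in $T(V)\#H$,
\begin{equation}\label{eq:prim}
\com(z)=z\ot1+\sum_t\delta_t\ot z^t,\qquad z^t=\{u^t,v^t\}.
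\end{equation}

We use the following standard facts \cite{AS1,AS3}. Let $A$ be a
finite-dimensional Hopf algebra with $A_0=H$, and let $\pi:\gr A\to H$ be
the projection. Then $\gr A\simeq R\#H$, where the \emph{diagram}
$R=\{b\in\gr A:(\id\ot\pi)\com(b)=b\ot1\}$ is a graded Hopf algebra in
$\yd(G)$, for the adjoint action and the coaction $(\pi\ot\id)\com$. One has
$R(0)=\kk$, and the \emph{infinitesimal braiding} $V=R(1)$ is the space of
primitive elements of $R$. The subalgebra generated by $V$ is $\toba(V)$,
and the dual braided Hopf algebra $R^*$ is generated by $V^*$
\cite[Lemma 5.5]{AS2}. Finally, the coradical filtration of any
$\toba(V)\#H$ is the filtration by degree.

\section{Computing with the twist}\label{sec:twist}

\subsection{Necessary conditions for finite dimension}

\begin{lema}\label{lem:shuffle}
Let $V=U\oplus W$ in $\yd(G)$ and $X=(\id-c^2)(U\ot W)$, a submodule of
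$U\ot W$. If $\dim\toba(V)<\infty$, then $\dim\toba(X)<\infty$.
\end{lema}

\begin{proof}
We show that $\rk S^X_d\leq\rk S^V_{2d}$. Let $D$ be the set of
$\sigma\in\mathbb S_{2d}$ with $\sigma(2j-1)<\sigma(2j)$ for all $j$. These
are the shortest representatives of the left cosets of $(\mathbb S_2)^d$, so
\[
S^V_{2d}=\Big(\sum_{\sigma\in D}c_\sigma\Big)\circ(\id+c)^{\ot d}.
\]
As $X=(\id+c)(\id-c)(U\ot W)$, the image of $S^V_{2d}$ contains
$\big(\sum_{\sigma\in D}c_\sigma\big)(X^{\ot d})$.

Project this space onto the summand $(U\ot W)^{\ot d}$ of $V^{\ot 2d}$. Only
those $\sigma\in D$ that preserve parity contribute. For such a $\sigma$,
the $d$ positive integers $\sigma(2j)-\sigma(2j-1)$ add up to $d$, so all of
them equal $1$. Thus $\sigma$ permutes the blocks $(2j-1,2j)$ according to
some $\bar\sigma\in\mathbb S_d$, and every $\bar\sigma$ occurs once. The
braiding of $U\ot W$ with itself is $c_2c_1c_3c_2$, and $\sigma$ has four
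times as many inversions as $\bar\sigma$. Hence $c_\sigma$ is the operator
$c_{\bar\sigma}$ of the module $U\ot W$. The projection is therefore
$S^X_d(X^{\ot d})$.
\end{proof}

\begin{lema}\label{lem:twist}
Assume that every element of $G$ is conjugate to its inverse. Let
$V\in\yd(G)$ with $\dim\toba(V)<\infty$.
\begin{enumerate}
\item[(i)] $\vartheta_V=-\id$.
\item[(ii)] If $U,W\subseteq V$ are submodules with $U\cap W=0$, then
$(rs)^2$ fixes every vector of $U_r\ot W_s$, for all $r,s\in G$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) Since $s$ acts diagonalizably on $V_s$, consider $0\neq v\in V_s$ with
$v^s=qv$. By (N2), $q\neq1$, so it suffices to prove $q^2=1$. This is clear
if $s^2=e$. Otherwise choose $t$ with $t^{-1}st=s^{-1}$. Then $w=v^t$ has
degree $s^{-1}\neq s$ and $w^s=q^{-1}w$. The lines $\kk v$ and $\kk w$ are
objects of $\yd(\langle s\rangle)$, and $c^2(v\ot w)=q^{-2}\,v\ot w$. If
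$q^2\neq1$, then (N1) and Lemma \ref{lem:shuffle} show that the line spanned
by $v\ot w$ has a finite-dimensional Nichols algebra. This contradicts (N2),
because $v\ot w$ has degree $e$.

(ii) By (i) and \eqref{eq:ribbon}, $\vartheta=c^2$ on $U\ot W$. By (N1) and
Lemma \ref{lem:shuffle}, part (i) also applies to
$X=(\id-\vartheta)(U\ot W)$. Hence $(\id+\vartheta)(\id-\vartheta)=0$ on
$U\ot W$. On $U_r\ot W_s$, the map $\vartheta^2$ is the action of $(rs)^2$.
\end{proof}

\subsection{Liftings of exterior algebras}
In this subsection $G$ is any finite group and $V\in\yd(G)$ is odd, of
dimension $N$.

\begin{definition}\label{def:U}
A symmetric bilinear form $\beta$ on $V$ is \emph{balanced} if
$\beta(V_r,V_s)=0$ whenever $rs\neq e$. For $t\in G$, put
$\beta_t(u,v)=\beta(u,v)-\beta(u^t,v^t)$; this form is again balanced. Let
$\mU(V,\beta)$ be the quotient of $T(V)\#H$ by the relations
\begin{equation}\label{eq:U}
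\{u,v\}=\sum_{t\in G}\beta_t(u,v)\,\delta_t,\qquad u,v\in V.
\end{equation}
\end{definition}

\begin{lema}\label{lem:exist}
$\mU=\mU(V,\beta)$ is a Hopf algebra of dimension $2^N|G|$, and it is a
lifting of $\bigwedge V$.
\end{lema}

\begin{proof}
Let $\rho(u,v)\in T(V)\#H$ be the difference of the two sides of
\eqref{eq:U}. We have $\beta_e=0$ and
$\beta_{tt'}(u,v)=\beta_t(u,v)+\beta_{t'}(u^t,v^t)$. Together with
\eqref{eq:prim}, this gives $\eps(\rho(u,v))=0$ and
\[
\com\rho(u,v)=\rho(u,v)\ot1+\sum_t\delta_t\ot\rho(u^t,v^t).
\]
So the antipode sends $\rho(u,v)$ to $-\sum_t\delta_{t^{-1}}\rho(u^t,v^t)$,
and these elements generate a Hopf ideal.

Choose a homogeneous basis $v_1,\dots,v_N$ of $V$. By \eqref{eq:smash} and
\eqref{eq:U}, $\mU$ is spanned by the $2^N|G|$ monomials
$v_{j_1}\cdots v_{j_d}\delta_t$ with $j_1<\dots<j_d$. To prove them
independent, let $C_t$ be the Clifford algebra
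$T(V)/(\{u,v\}-\beta_t(u,v))$. The products $v_{j_1}\cdots v_{j_d}$ form a
basis of $C_t$, whether or not $\beta_t$ is degenerate
\cite[\S9, no.~3]{Bo}. Each $s\in\supp V$ acts on $V$ as $-1$, so
$\beta_{st}=\beta_t$ and $C_{st}=C_t$. Write $z[t]$ for $z\in C_t$ viewed in
the $t$-th summand of $E=\bigoplus_{t\in G}C_t$, and define
\[
f\cdot z[t]=f(t)\,z[t],\qquad v\cdot z[t]=(vz)[st],
\qquad f\in H,\ v\in V_s.
\]
These operators satisfy $v\delta_t=\delta_{st}v$. For nonzero $u\in V_r$ and
$v\in V_s$ we have $rs=sr$, hence
\[
\{u,v\}\cdot z[t]=\beta_t(u,v)\,z[rst]=\beta_t(u,v)\,z[t],
\]
because $\beta_t$ is balanced. Thus $E$ is a $\mU$-module. Our monomials
send $\sum_t1[t]$ to a basis of $E$, so they are independent.

Let $F_d$ be the span of the monomials with at most $d$ factors from $V$.
This is a Hopf algebra filtration. The associated graded Hopf algebra is a
quotient of $\bigwedge V\#H$, and equals it by dimension. It remains to see
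that $F_d$ is the term $\mU_d$ of the coradical filtration. As $F_0=H$ is
cosemisimple, $F_0=\mU_0$ by \cite[Lemma 5.3.4]{Mo}, and so
$F_d\subseteq\mU_d$. Conversely, an element of $\mU_d$ is killed by the
iterated coproduct $\mU\to(\mU/H)^{\ot(d+1)}$. Its leading term is then
killed by the same map for $\bigwedge V\#H$, so it has degree at most $d$.
\end{proof}

For the next two lemmas, let $A$ be a finite-dimensional Hopf algebra with
$A_0=H$, diagram $R$ and infinitesimal braiding $V$.

\begin{lema}\label{lem:gen}
$R=\bigwedge V$.
\end{lema}

\begin{proof}
The braiding of $V^*$ is also $-\mathrm{flip}$. Hence, for $f\in V^*$, the
element $z=f^2\in R^*$ is primitive and $c(z\ot z)=z\ot z$. It follows that
$\com(z^d)=\sum_j\binom dj z^j\ot z^{d-j}$. If $z$ and $z^{d-1}$ are nonzero,
with $d\geq2$, the component $d\,z\ot z^{d-1}$ shows that $z^d\neq0$. As
$R^*$ is graded and finite-dimensional, $z=0$. Since $V^*$ generates $R^*$,
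we get $\dim R\leq2^N$. But $R\supseteq\toba(V)=\bigwedge V$.
\end{proof}

\begin{lema}\label{lem:W}
For $a\in A^+$ put $\lambda(a)=\com(a)-a\ot1$, and let
\[
W=\{a\in A^+:\lambda(a)\in H\ot A\}.
\]
With the adjoint action and the coaction $\lambda$, the space $W$ is an
object of $\yd(G)$. Moreover $W_e=H^+$, and $\bigoplus_{s\neq e}W_s$ maps
isomorphically onto $V\subseteq A_1/A_0$.
\end{lema}

\begin{proof}
With the adjoint action and the coaction $\com$, the space $A$ is a
Yetter-Drinfeld module over itself. So is $A/\kk1\simeq A^+$, whose coaction
is $\lambda$. Coassociativity gives $\lambda(W)\subseteq H\ot W$, and the
Yetter-Drinfeld condition shows that $W$ is stable under the adjoint action
of $H$. Thus $W\in\yd(G)$. Clearly $W\subseteq A_1$ and $W\cap H=H^+$.

By the definition of $R$, the class in $A_1/A_0$ of an element $a\in A_1^+$
belongs to $V$ exactly when $\com(a)-a\ot1\in H\ot A_1$, that is, when
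$a\in W$. So we have an exact sequence $0\to H^+\to W\to V\to0$ in $\yd(G)$.
Now $H^+$ has degree $e$, because $H$ is commutative, whereas $V_e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first assertion is Lemma \ref{lem:exist}. Let $A$ be as above, and
identify $V$ with $\bigoplus_{s\neq e}W_s$, so that $W=H^+\oplus V$. Then
\eqref{eq:smash} holds in $A$, and we obtain a Hopf algebra map
$\phi:T(V)\#H\to A$. By Lemma \ref{lem:gen}, $\phi$ is onto and
$\dim A=2^N|G|$.

Let $Z\subseteq V\ot V$ be the submodule spanned by the elements $\{u,v\}$.
By \eqref{eq:prim}, $\phi$ restricts to a morphism $Z\to W$ in $\yd(G)$. The
twist is $1$ on $Z$ and on $H^+$, and it is $-1$ on $V$. Hence
$\phi(Z)\subseteq H^+$. So each $\phi(z)$, $z\in Z$, is a function on $G$,
and \eqref{eq:prim} becomes
\[
\phi(z)(tt')=\phi(z)(t)+\phi(z^t)(t'),\qquad t,t'\in G.
\]
Let $b(z)$ be the mean value of the function $\phi(z)$. Averaging over $t'$
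gives
\[
\phi(z)(t)=b(z)-b(z^t).
\]
Put $\beta(u,v)=b(\{u,v\})$. This symmetric form is balanced, since $\phi$
preserves degrees and $H^+$ has degree $e$. The last display says that
\eqref{eq:U} holds in $A$. Thus $\phi$ induces a surjection
$\mU(V,\beta)\to A$, which is an isomorphism by dimension.
\end{proof}

\section{Copointed Hopf algebras over dihedral groups}\label{sec:dihedral}

From now on $G=\dm=\langle g,h\mid g^2=h^m=e,\ gh=h^{-1}g\rangle$, with
$m=4a\geq12$. Put $n=m/2$, fix a primitive $m$-th root of unity $\omega$,
and set
\[
\theta_{0,k}=\sum_{j=0}^{m-1}\omega^{kj}\delta_{h^j},\qquad
\theta_{1,k}=\sum_{j=0}^{m-1}\omega^{kj}\delta_{gh^j}.
\]
The powers of $h$ are the \emph{rotations} and the other elements are the
\emph{reflections}. A reflection is an involution and inverts every
rotation. So Lemma \ref{lem:twist} applies to every subgroup of $\dm$ that
contains a reflection.

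\subsection{Finite-dimensional Nichols algebras over $\kdm$}
Let $M_{(i,k)}\in\yd(\dm)$ have a basis $y_1,y_2$ of degrees $h^{-i},h^i$,
with
\[
y_1^h=\omega^{-k}y_1,\qquad y_2^h=\omega^ky_2,\qquad
y_1^g=y_2,\qquad y_2^g=y_1.
\]
Put $M_\ell=M_{(n,\ell)}$, and call its basis $x_1,x_2$. The index sets of
\cite{FG,FGM} are the following.
\begin{itemize}
\item $\II$ consists of the lexicographically ordered finite sequences $I$
of pairs $(i,k)$, with $1\leq i<n$, $1\leq k<m$ and $\omega^{ik}=-1$, such
that $\omega^{iq+pk}=1$ for any two entries $(i,k),(p,q)$.
\item $\Lc$ consists of the finite sequences $L$ of odd integers $\ell$ with
$1\leq\ell<n$.
\item $\K$ consists of the $(I,L)\in\II\times\Lc$ such that $k$ is odd and
$\omega^{i\ell}=-1$ for all $(i,k)$ in $I$ and $\ell$ in $L$.
\end{itemize}
Entries may be repeated, and the empty sequence is allowed. Let $M_I$ and
$M_L$ be the corresponding direct sums, and let $M_{I,L}=M_I\oplus M_L$.

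\begin{lema}\label{lem:arith}
If $\omega^{ik}=\omega^{pq}=-1$ and $\omega^{2(iq+pk)}=1$, then
$\omega^{iq}=\omega^{pk}=-1$.
\end{lema}

\begin{proof}
The rational numbers $iq/n$ and $pk/n$ have integral sum, and their product
$(ik/n)(pq/n)$ is an odd integer. Being roots of a monic integral
polynomial, they are integers, and so both are odd.
\end{proof}

Read an entry $\ell$ of $L$ as the pair $(n,\ell)$. By Lemma
\ref{lem:arith}, the conditions on roots of unity and on parity that define
$\II$, $\Lc$ and $\K$ all amount to
\begin{equation}\label{eq:compatible}
\omega^{iq}=-1\quad\text{for all entries $(i,k)$ and $(p,q)$, equal or not.}
\end{equation}
This says precisely that the direct sum of the modules $M_{(i,k)}$ is odd.

\begin{theorem}[{\cite[Theorem A]{FG}}]\label{thm:nichols}
Let $V\in\yd(\dm)$. Then $\dim\toba(V)<\infty$ if and only if $V$ is
isomorphic to $M_I$, $M_L$ or $M_{I,L}$, with $I\in\II$, $L\in\Lc$ or
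$(I,L)\in\K$, respectively. In that case $V$ is odd.
\end{theorem}

\begin{proof}
The listed modules are odd, so (N3) applies to them. Conversely, assume that
$\dim\toba(V)<\infty$.

Suppose that $\supp V$ contains a reflection $r$. Then it contains
$s=h^{-1}rh=rh^2$. Since $4\mid m$, the cosets $r\langle h^4\rangle$ and
$s\langle h^4\rangle$ are disjoint, and each is stable under conjugation by
$\Gamma=\langle r,h^2\rangle$. Let $U$ and $W$ be the sums of the components
of $V$ with degrees in the first and in the second coset. By (N1), Lemma
\ref{lem:twist}(ii) applies to $U\oplus W\in\yd(\Gamma)$. Hence $(rs)^2=h^4$
fixes $V_r\ot V_s\neq0$. But $h^4$ maps $V_r$ onto $V_{rh^8}$. So $h^8=e$,
which is impossible for $m\geq12$.

Thus $V$ is supported on rotations. Decompose it into simple modules. A
simple summand contains a vector $y\neq0$ of some degree $h^i$ with
$y^h=\omega^ky$, and it is spanned by $y$ and $y^g$. We say that $y$ has
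type $(i,k)$; then $y^g$ has type $(-i,-k)$. Lemma \ref{lem:twist}(i) gives
$\omega^{ik}=-1$. The two types differ modulo $m$, for otherwise $n$ would
divide $i$ and $k$, and $\omega^{ik}=1$ because $n$ is even. So the summand
is isomorphic to $M_{(i,k)}$. After exchanging $y$ and $y^g$ if necessary,
we may take either $1\leq i<n$ and $1\leq k<m$, or $i=n$ and $1\leq k<n$.

Finally, let $y$ and $y'$ lie in different summands and have types $(i,k)$
and $(p,q)$. By Lemma \ref{lem:twist}(ii), $h^{2(i+p)}$ fixes $y\ot y'$, so
\[
1=\omega^{2(i+p)(k+q)}=\omega^{2(iq+pk)}.
\]
Now Lemma \ref{lem:arith} gives \eqref{eq:compatible}.
\end{proof}

\subsection{The three families of liftings}
Let $I=((i_1,k_1),(i_2,k_2),\dots)\in\II$ and
$L=(\ell_1,\ell_2,\dots)\in\Lc$. Write $y_1^{(b)},y_2^{(b)}$ and
$x_1^{(b)},x_2^{(b)}$ for the bases of the $b$-th summands of $M_I$ and
$M_L$. A \emph{lifting datum} for $I$ is a square matrix
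$\zeta_I=(\zeta_{bd})$ of size $|I|$ with $\zeta_{bd}=0$ whenever
$i_b\neq i_d$. A \emph{lifting datum} for $L$ is a triple
$(\mu_L,\nu_L,\tau_L)$ of square matrices of size $|L|$, with $\mu_L$ and
$\nu_L$ symmetric.

\begin{definition}\label{def:ABC}
Consider the following relations, for all $b,d$ and all $j,j'\in\{1,2\}$:
\begin{align}
\{y_j^{(b)},y_j^{(d)}\}&=0,\label{r1}\\
\{y_1^{(b)},y_2^{(d)}\}&=\zeta_{bd}(1-\theta_{0,k_d-k_b})
 -\zeta_{db}\,\theta_{1,k_b-k_d},\label{r2}\\
\{x_1^{(b)},x_1^{(d)}\}&=\mu_{bd}(1-\theta_{0,-\ell_b-\ell_d})
 -\nu_{bd}\,\theta_{1,\ell_b+\ell_d},\label{r3}\\
\{x_2^{(b)},x_2^{(d)}\}&=\nu_{bd}(1-\theta_{0,\ell_b+\ell_d})
 -\mu_{bd}\,\theta_{1,-\ell_b-\ell_d},\label{r4}\\
\{x_1^{(b)},x_2^{(d)}\}&=\tau_{bd}(1-\theta_{0,\ell_d-\ell_b})
 -\tau_{db}\,\theta_{1,\ell_b-\ell_d},\label{r5}\\
\{y_j^{(b)},x_{j'}^{(d)}\}&=0.\label{r6}
\end{align}
Then $\mA(\zeta_I)$ is the quotient of $T(M_I)\#\kdm$ by \eqref{r1} and
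\eqref{r2}, and $\mB(\mu_L,\nu_L,\tau_L)$ is the quotient of $T(M_L)\#\kdm$
by \eqref{r3}--\eqref{r5}. For $(I,L)\in\K$, the algebra
$\mC(\zeta_I,\mu_L,\nu_L,\tau_L)$ is the quotient of $T(M_{I,L})\#\kdm$ by
\eqref{r1}--\eqref{r6}.
\end{definition}

\begin{obs}\label{rmk:sign}
We index the parameters by positions in $I$ and $L$, since entries may
repeat. In Definitions 3.10 and 3.12 of the arXiv text of \cite{FGM}, the
last terms of \eqref{r3}--\eqref{r5} carry the opposite sign. This is a
misprint: the computation in the proof of \cite[Lemma 3.11]{FGM} gives the
signs above. With the opposite sign and $L=(\ell)$, relation \eqref{r5}
would equate the primitive element $\{x_1,x_2\}$ with
$2\tau_{11}\theta_{1,0}$, which is not primitive unless $\tau_{11}=0$.
\end{obs}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $A$ is finite-dimensional with coradical $\kdm$ and infinitesimal
braiding $V$, then $\dim\toba(V)\leq\dim A<\infty$. By Theorems
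\ref{thm:nichols} and \ref{thm:A}, the Hopf algebras to be classified are
therefore exactly the $\mU(V,\beta)$, with $V$ one of $M_I$, $M_L$,
$M_{I,L}$ and $\beta$ balanced, and each is a lifting of $\toba(V)$. It
remains to write them in coordinates.

The vectors $y_1^{(b)}$, $y_2^{(b)}$ and $x_j^{(b)}$ have degrees
$h^{-i_b}$, $h^{i_b}$ and $h^n$, with $0<i_b<n$. So a balanced form is
freely determined by the values
\begin{gather*}
\zeta_{bd}=\beta(y_1^{(b)},y_2^{(d)})\quad\text{for }i_b=i_d,\\
\mu_{bd}=\beta(x_1^{(b)},x_1^{(d)}),\qquad
\nu_{bd}=\beta(x_2^{(b)},x_2^{(d)}),\qquad
\tau_{bd}=\beta(x_1^{(b)},x_2^{(d)}),
\end{gather*}
subject only to the symmetry of $\mu$ and $\nu$. All other pairs of basis
vectors are orthogonal. Thus balanced forms are the same as lifting data.

Let $u,v$ be basis vectors, with $u^h=\omega^ku$ and $v^h=\omega^qv$. Then
$u^{gh^j}=\omega^{-kj}u^g$ and $v^{gh^j}=\omega^{-qj}v^g$, so \eqref{eq:U}
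reads
\[
\{u,v\}=\beta(u,v)(1-\theta_{0,k+q})-\beta(u^g,v^g)\,\theta_{1,-k-q}.
\]
As $u$ and $v$ run through the basis, these are the relations
\eqref{r1}--\eqref{r6}.
\end{proof}

\end{document}
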